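\documentclass[a4paper, 10pt, notitlepage]{article}

\usepackage{amsmath, amsthm, amsfonts, hyperref}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\numberwithin{equation}{section}

\title{Short proofs for the spectra and eigenstates of spin chain Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the two main theorems of Keating, Linden and Wells on rings of $n$ qubits, both at full strength. The first theorem bounds the average purity of the reduced eigenstates of a translationally invariant Hamiltonian. We obtain it from the partial traces of the powers of the translation operator, without expanding in an operator basis. The second states that a nearest-neighbour Hamiltonian has a Gaussian density of states as $n\to\infty$. We obtain it by replacing each interaction term with a Gaussian random variable and counting the few products whose average changes. No division into blocks, perturbation estimate, central limit theorem, cumulant expansion or enumeration of pairings is needed. The same argument gives the convergence of every moment and applies to any interaction graph of bounded degree.
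\end{abstract}

\section{Introduction}
Few quantum spin chains can be diagonalised, yet some features of their eigenvalues and eigenstates follow from symmetry and locality alone. Keating, Linden and Wells \cite{KLW} found two that point in opposite directions. For a translationally invariant ring, almost every state in a joint eigenbasis of energy and momentum is close to maximally entangled between a short block and the remaining sites, as for a generic Hermitian matrix. The density of states of a nearest-neighbour ring, however, is asymptotically Gaussian, as for uncoupled spins.

Their proof of the first result expands the reduced eigenstates in Pauli matrices and bounds each coefficient with a translation-averaged observable. Their proof of the second follows Hartmann, Mahler and Hess \cite{HMH}. The ring is cut into long blocks, the effect of the cuts on the characteristic function is estimated, and Lyapunov's central limit theorem is applied to the blocks.

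Other routes to the Gaussian law are known. Moment proofs of non-commutative central limit theorems go back to Giri and von Waldenfels \cite{GvW}, and mixing lattice systems were treated by Goderis and Vets \cite{GV}. Erd\H{o}s and Schr\"oder \cite{ES} computed the limiting moments of spin Hamiltonians with independent random couplings by enumerating pairings. An informal argument of this kind for chains is given by Pollock et al.\ \cite[Appendix C]{Pollock}. Recently Cramer et al.\ \cite{Cramer} proved Berry--Esseen bounds, using the cluster expansion of Wild and Alhambra \cite{WA} for product states and a differential equation for the characteristic function in the correlated case.

In this paper both theorems of \cite{KLW} are reproved, each from one exact identity followed by one elementary count. Nothing from \cite{KLW} is assumed. Apart from basic linear algebra and probability, the only result quoted is the classical method of moments.

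Section \ref{model} fixes the notation. Section \ref{results} states the theorems and identifies the ideas borrowed from earlier work. The proofs occupy Sections \ref{proof1} and \ref{proof2}, each followed by its extension to qudits and other geometries. Section \ref{dis} compares them with the existing proofs and records what they leave unanswered.

\section{Spin chain Hamiltonians}\label{model}
Consider $n\geq3$ qubits on a ring, labelled modulo $n$. The translation operator acts on the standard basis of $(\mathbb{C}^2)^{\otimes n}$ by
\begin{equation}
  T|z_1,z_2,\dots,z_n\rangle=|z_n,z_1,\dots,z_{n-1}\rangle,\qquad z_i\in\{0,1\}.
\end{equation}
The first class of Hamiltonians consists of all Hermitian matrices $G_n^{(inv)}$ that commute with $T$. Each of them shares an orthonormal eigenbasis with $T$.

The second class consists of the nearest-neighbour Hamiltonians
\begin{equation}\label{H}
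  H_n=\frac{1}{\sqrt{n}}\sum_{j=1}^nh_j,\qquad
  h_j=\sum_{a=0}^3\sum_{b=1}^3\alpha_{a,b,j}\,\sigma_j^{(a)}\sigma_{j+1}^{(b)},
\end{equation}
whose real coefficients may depend on $j$ and on $n$. Here $\sigma_j^{(1)},\sigma_j^{(2)},\sigma_j^{(3)}$ are the Pauli matrices on qubit $j$ and $\sigma_j^{(0)}$ is the identity.

Let $\tau=2^{-n}\Tr$ be the normalised trace. Operators $X$ and $Y$ acting on disjoint sets of qubits satisfy
\begin{equation}\label{factor}
  XY=YX,\qquad\tau(XY)=\tau(X)\tau(Y).
\end{equation}
The $12n$ Pauli products in (\ref{H}) are distinct and none is the identity, so
\begin{equation}\label{orth}
  \tau(h_j)=0,\qquad\tau(h_ih_j)=0\quad\text{for }i\neq j.
\end{equation}

\section{Results}\label{results}
Let subsystem $\A$ consist of the qubits $1,\dots,l$ and subsystem $\B$ of the others. For a unit vector $|\psi_k\rangle$ write $\rho_{k,\A}=\Tr_\B|\psi_k\rangle\langle\psi_k|$ and $\rho_{k,\B}=\Tr_\A|\psi_k\rangle\langle\psi_k|$. The $2^l$ eigenvalues of $\rho_{k,\A}$ sum to one, so by the Cauchy--Schwarz inequality the purity $\Tr(\rho_{k,\A}^2)$ is at least $2^{-l}$. Equality means maximal entanglement.

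\begin{theorem}[Average eigenstate purity; Theorem 1 of \cite{KLW}]\label{purity}
Let $2l\leq n$ and let $|\psi_1\rangle,\dots,|\psi_{2^n}\rangle$ be any orthonormal eigenbasis of $T$, for instance one shared with a Hamiltonian $G_n^{(inv)}$. Then
\begin{equation}
  \frac{1}{2^l}\leq\frac{1}{2^n}\sum_{k=1}^{2^n}\Tr\left(\rho_{k,\A}^2\right)\leq\frac{1}{2^l}+\frac{2^l}{n}.
\end{equation}
\end{theorem}

Markov's inequality, applied to the non-negative numbers $\Tr(\rho_{k,\A}^2)-2^{-l}$, then gives:
\begin{corollary}[Almost all eigenstates]
For $\epsilon>0$, the fraction of the $|\psi_k\rangle$ with $\Tr(\rho_{k,\A}^2)\geq2^{-l}+\epsilon$ is at most $2^l/(n\epsilon)$.
\end{corollary}

The proof of Theorem \ref{purity} combines two known observations. For a time evolution $U(t)$, the squared Hilbert--Schmidt norm of $\Tr_\A U(t)$ is, up to normalisation, the partial spectral form factor. Joshi et al.\ \cite{Joshi} noted that, in the absence of degeneracy, its late-time plateau measures the average eigenstate purity. Here the same quantity is used with translation in place of time evolution, and degeneracy turns the equality into an inequality in the required direction. The partial traces of $T^j$ that then appear are permutation matrices, as Varikuti and Bandyopadhyay \cite[Appendix C]{VB} observed in a study of state designs; see also \cite{NM,Sugimoto} for related calculations. The part of this fact that is needed is proved below.

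The second theorem does not require translational invariance. Throughout, $Z$ denotes a standard normal random variable.

\begin{theorem}[Gaussian density of states; Theorem 2 of \cite{KLW}, with moments]\label{DOS}
Let $H_n$ be a sequence of Hamiltonians of the form (\ref{H}) with
\begin{equation}
  \tau\left(H_n^2\right)=\frac{1}{n}\sum_{j,a,b}\alpha_{a,b,j}^2=1\qquad\text{and}\qquad|\alpha_{a,b,j}|<C
\end{equation}
for a fixed constant $C$. Then for every integer $m\geq1$
\begin{equation}\label{moments}
  \tau\left(H_n^m\right)=\E\left(Z^m\right)+O\left(n^{-1/2}\right),
\end{equation}
with an implied constant depending only on $m$ and $C$. Moreover, the eigenvalues $\lambda_1,\dots,\lambda_{2^n}$ of $H_n$ satisfy, for every $x\in\mathbb{R}$,
\begin{equation}\label{weak}
  \lim_{n\to\infty}\frac{\#\{k:\lambda_k\leq x\}}{2^n}=\frac{1}{\sqrt{2\pi}}\int_{-\infty}^x\mathrm{e}^{-\lambda^2/2}\,\mathrm{d}\lambda.
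\end{equation}
\end{theorem}

The proof compares the moments with those of a sum of Gaussians, so that they never have to be evaluated. For independent scalar variables this is the moment form of Lindeberg's replacement idea \cite[Section 2.2]{Tao}. Grouping the factors of a product into connected clusters is also classical; see for example \cite{Janson}. The closest arguments for spin systems known to us are those of \cite{ES,Pollock}. What is offered here, for both theorems, is the way these ingredients are put together.

\section{Proof of Theorem \ref{purity} and extended results}\label{proof1}
\begin{proof}
The lower bound was noted in Section \ref{results}. For the upper bound write $\|X\|_2^2=\Tr(XX^\dagger)$ and $T|\psi_k\rangle=\omega_k|\psi_k\rangle$, so that $\Tr_\A T^j=\sum_k\omega_k^j\,\rho_{k,\B}$. Since $T^n=I$, the $\omega_k$ are $n$th roots of unity, and averaging over $j$ gives
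\begin{equation}\label{key}
  \frac{1}{n}\sum_{j=0}^{n-1}\left\|\Tr_\A T^j\right\|_2^2
  =\sum_{k,k':\,\omega_k=\omega_{k'}}\Tr\left(\rho_{k,\B}\,\rho_{k',\B}\right)
  \geq\sum_k\Tr\left(\rho_{k,\B}^2\right)
  =\sum_k\Tr\left(\rho_{k,\A}^2\right).
\end{equation}
The discarded terms are non-negative because each is the trace of a product of two positive semidefinite matrices. The last equality follows from the Schmidt decomposition.

For $j=0$ the partial trace is $2^lI_\B$, whose squared norm is $2^{n+l}$.

For $0<j<n$, the entry of $\Tr_\A T^j$ in row $y$ and column $x$ is the number of strings $u\in\{0,1\}^l$ with $T^j|u,x\rangle=|u,y\rangle$. With $z=(u,x)$, this equation forces $z_i=z_{i-j}$ at every site $i$ of $\A$. The sequence $i,\,i-j,\,i-2j,\dots$ runs through sites spaced evenly around the ring, $\gcd(j,n)\leq n/2$ apart, so it enters the $n-l\geq n/2$ consecutive sites of $\B$. Following the equalities until it first does so identifies $z_i$ with an entry of $x$. Thus $x$ determines $u$, and therefore $y$. Each of the $2^{n-l}$ columns has at most one non-zero entry, equal to $1$, so $\|\Tr_\A T^j\|_2^2\leq2^{n-l}$.

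The left side of (\ref{key}) is therefore at most $2^{n+l}/n+2^{n-l}$. Division by $2^n$ gives the theorem.
\end{proof}

\subsection{Qudits and other lattices}
Let the sites have dimension $d$, let $\A$ be any $l$ of them, and let $\Gamma$ be an abelian group of permutations of the sites. Suppose that no element of $\Gamma$ other than the identity has a cycle (fixed points included) lying inside $\A$. For a joint orthonormal eigenbasis of $\Gamma$, orthogonality of characters gives (\ref{key}) with the average taken over $\Gamma$. The argument about columns used only that each cycle leaves $\A$, so it is unchanged. The average purity is therefore at most
\begin{equation}
  \frac{1}{d^l}+\frac{d^l}{|\Gamma|}.
\end{equation}
This applies to the translations of a periodic lattice of any dimension when $\A$ lies in a box spanning at most half of each period. Indeed, a non-zero translation moves some coordinate, and in that coordinate its cycles leave the box as they do on the ring.

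\section{Proof of Theorem \ref{DOS} and extended results}\label{proof2}
The method of moments is used in the following form \cite[Theorem 30.2 and Example 30.1]{Bill}: if every moment of a sequence of probability measures on $\mathbb{R}$ converges to the corresponding moment of $Z$, then their distribution functions converge at every point to that of $Z$. As $\tau(H_n^m)=2^{-n}\sum_k\lambda_k^m$, it is enough to prove (\ref{moments}).

\begin{proof}
Fix $m$ and let $n>m$. Let $g_1,\dots,g_n$ be independent centred Gaussian variables with variances $\tau(h_j^2)$. By (\ref{orth}) these variances sum to $n\tau(H_n^2)=n$, so $n^{-1/2}\sum_jg_j$ is exactly standard normal. For a word $w=(j_1,\dots,j_m)$ with letters in $\{1,\dots,n\}$, put $h_w=h_{j_1}\cdots h_{j_m}$ and $g_w=g_{j_1}\cdots g_{j_m}$. Then
\begin{equation}\label{compare}
  \tau\left(H_n^m\right)-\E\left(Z^m\right)=n^{-m/2}\sum_w\big(\tau(h_w)-\E(g_w)\big).
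\end{equation}

The indices occurring in $w$ fall into maximal runs of consecutive points on the ring. The letters belonging to one run, kept in their original order and with their repetitions, form a subword which will be called a \emph{cluster}. Different clusters involve disjoint qubits and independent Gaussians. By (\ref{factor}), both $\tau(h_w)$ and $\E(g_w)$ therefore factorise over the clusters.

By (\ref{orth}), a cluster of length one contributes the factor $0$ to both products, and a cluster of length two contributes the same factor to both. Hence $w$ cancels from (\ref{compare}) unless all of its clusters have length at least two and one has length at least three. A surviving word thus has at most $r=\lfloor(m-1)/2\rfloor$ clusters.

The letters of such a word lie in $r$ windows of $m$ consecutive indices. Choosing first the windows and then the letters shows that at most $n^r(rm)^m$ words survive. The operator norm of $h_j$, and hence the standard deviation of $g_j$, is at most $K=12C$. So $|\tau(h_w)|\leq K^m$ and, by H\"older's inequality, $|\E(g_w)|\leq K^m\,\E|Z|^m$. The right side of (\ref{compare}) is therefore $O(n^{r-m/2})=O(n^{-1/2})$.
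\end{proof}

\subsection{Qudits and general interaction geometries}\label{general}
Take any finite collection of finite-dimensional sites, with normalised trace $\tau$. Let $h_1,\dots,h_n$ be traceless Hermitian operators of norm at most $K$, where $h_j$ acts on a non-empty set of sites $X_j$. Suppose that each $X_j$ meets at most $D$ of the sets $X_1,\dots,X_n$, itself included, and that $H_n=n^{-1/2}\sum_jh_j$ has $\tau(H_n^2)=1$. If $K$ and $D$ do not depend on $n$, then (\ref{moments}) holds with a constant depending on $m$, $K$ and $D$, and the density of states is again asymptotically standard normal.

Three changes to the proof are needed.
\begin{enumerate}
\item The $g_j$ are taken to be centred and jointly Gaussian, with covariance the real Gram matrix $\tau(h_ih_j)$. Their normalised sum is still standard normal, and clusters of length one and two behave as before.
\item Runs are replaced by the connected components of the set of indices in $w$, where $i$ and $j$ are adjacent if $X_i$ meets $X_j$. Covariances between components vanish by (\ref{factor}), so the corresponding Gaussian families are independent.
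\item Windows are replaced by balls of radius $m$ for this adjacency. Each contains at most $D^m$ indices, so at most $n^r(rD^m)^m$ words survive.
\end{enumerate}

This covers the extensions in \cite[Sections 5.1 and 5.2]{KLW}. It also removes their hypothesis that the system can be separated into small pieces by deleting $o(n)$ links, which fails for expander graphs.

\subsection{The moments of the Ising chain in two fields}
Atas and Bogomolny \cite{AB} studied the density of states of the Ising chain in two fields, which in the present normalisation is
\begin{equation}
  H_n^{(BA)}=\frac{1}{\sqrt{n}}\sum_{j=1}^n\left(\sigma_j^{(1)}\sigma_{j+1}^{(1)}+\alpha_1\sigma_j^{(1)}+\alpha_3\sigma_j^{(3)}\right).
\end{equation}
Their conjecture on its limiting even moments is deduced in \cite[Section 5.3]{KLW} from weak convergence, a step which in general also requires uniform integrability. Here the moments are available directly. Apply the proof above to $H_n^{(BA)}/\sqrt{1+\alpha_1^2+\alpha_3^2}$ with $m=2k$. Then $r=k-1$, and so
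\begin{equation}
  \tau\left(\big(H_n^{(BA)}\big)^{2k}\right)=\left(1+\alpha_1^2+\alpha_3^2\right)^k\frac{(2k)!}{2^kk!}+O\left(\frac{1}{n}\right).
\end{equation}

\section{Discussion and open questions}\label{dis}
\subsection{Comparison with the earlier proof of Theorem \ref{purity}}
The original proof is already short, and the saving is smaller here than for Theorem \ref{DOS}. The expansion over $4^l$ Pauli products, the averaged observable attached to each of them, and the estimate of its diagonal matrix elements are all replaced by the line (\ref{key}). What remains concerns only shifts of bit strings. Each term of the bound also acquires a direct meaning: $2^l/n$ is the contribution of the identity translation and $2^{-l}$ bounds that of all the others.

\subsection{Comparison with earlier proofs of Theorem \ref{DOS}}
The block proof \cite{HMH,KLW} needs an intermediate length scale, a perturbation formula for matrix exponentials, an estimate of the variance lost at the cuts, Lyapunov's theorem and the continuity theorem. It then verifies Lyapunov's condition by counting the words of length four that have no isolated letter. The proof in Section \ref{proof2} consists of a count of this last kind, made for words of every length, and the method of moments takes the place of all the other steps.

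Proofs by cumulants, such as that of \cite[Theorem 1]{Cramer} by way of \cite{WA}, also count clusters. They must first take a logarithm and show that only connected clusters remain in its expansion, and afterwards either sum that expansion or convert cumulants back to moments. Neither stage occurs here.

Direct moment calculations \cite{ES,Pollock} isolate the paired words, show that collisions between pairs are negligible, and evaluate the remaining sum. In (\ref{compare}) that sum cancels word by word, whether or not the variances $\tau(h_j^2)$ are equal. In addition, \cite{ES} uses the average over random couplings to eliminate every word with an unrepeated letter. For a fixed Hamiltonian such words can contribute, for example $\tau(h_1h_2^2)$ need not vanish, and the cluster count deals with them at no extra cost.

\subsection{Limits of the methods}
The estimate (\ref{moments}) concerns each moment separately. It does not give the uniform $O(n^{-1/2})$ rate in (\ref{weak}) that is proved in \cite{Cramer}; no rate is asserted in Theorem 2 of \cite{KLW}.

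Keating, Linden and Wells also ask whether an analogue of Theorem \ref{purity} holds for generic nearest-neighbour chains without translational symmetry. For an eigenbasis of $H_n$, relation (\ref{key}) remains true with $T^j$ replaced by $\mathrm{e}^{\mathrm{i}tH_n}$, the $\omega_k$ by the energies, and the average over $j$ by a long-time average. The partial traces can then no longer be found by counting, and that question is not settled here.

\end{document}
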